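\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\BV}{BV}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}

\begin{document}

\title{Dimension of gradient measures via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Stolyarov and Wojciechowski: a measure on~$\R^n$ formed by pure derivatives of a function, of arbitrary orders, has lower Hausdorff dimension at least~$n-1$. The proof uses neither embedding theorems nor Frostman-type lemmas.
\end{abstract}

\section{Introduction}\label{s1}
It is classical that the gradient of a~$\BV$-function on~$\R^n$ does not charge sets of Hausdorff dimension less than~$n-1$ (see~\cite{AFP}, Lemma~3.76). In other words,~$\dim \nabla f \geq n-1$, where the lower Hausdorff dimension of a measure is defined by
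\begin{equation*}
\dim \mu = \inf\{\dim F \mid F \hbox{ is a bounded Borel set},\ \mu(F) \ne 0\}.
\end{equation*}
Our measures are complex or vector-valued, and the variation~$|\mu|$ need only be locally finite (if it is finite, the word ``bounded'' may be dropped). We write~$D_i$ for the distributional derivative in~$x_i$ and~$\mathcal{H}^{\alpha}$ for the Hausdorff measure. The map~$\pi_i\colon \R^n \to \R^{n-1}$ deletes the~$i$-th coordinate. We assume~$n \geq 2$, since there is nothing to prove on the line.

Roginskaya and Wojciechowski~\cite{RW} conjectured that the bound~$n-1$ persists for a wide class of vector measures whose Fourier transform has a prescribed direction at each point. Motivated by this, Stolyarov and Wojciechowski obtained the following result (Theorem~3 in the arXiv version of~\cite{SW}).

\begin{Th}\label{Main}
Suppose that~$f$ is a locally integrable function on~$\R^n$ and that the derivatives~$\mu_i = D_i^{m_i} f$\textup,~$i = 1,\ldots,n$\textup, of some orders~$m_i \geq 1$ are measures. Then~$\mu = (\mu_1,\ldots,\mu_n)$ satisfies~$\dim\mu \geq n-1$.
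\end{Th}

Dobronravov~\cite{D} strengthened the conclusion to absolute continuity with respect to~$\mathcal{H}^{n-1}$ and stated it for distributions~$f$. Our argument gives this version too. Its formulation in terms of projections is implicit in the proof in~\cite{D}.

\begin{Th}\label{Strong}
Suppose that~$f$ is a distribution on~$\R^n$ and that the derivatives~$\mu_i = D_i^{m_i} f$\textup,~$i = 1,\ldots,n$\textup, of some orders~$m_i \geq 1$ are measures. Then~$|\mu_i|(F) = 0$ for every Borel set~$F$ such that~$\pi_i(F)$ has Lebesgue measure zero. In particular\textup,~$\mu$ is absolutely continuous with respect to~$\mathcal{H}^{n-1}$ and~$\dim \mu \geq n-1$.
\end{Th}

The proof in~\cite{SW} has two substantial ingredients: Kolyada's anisotropic embedding theorem with the limiting exponent and a Frostman-type lemma for signed measures. The proof in~\cite{D} keeps the first and sharpens the second by means of a new covering lemma. When all the orders are equal, one may also appeal to the general theorems of~\cite{ADHR} or~\cite{S}, which rest on the analysis of tangent measures.

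Our observation is that each~$\mu_i$ can be treated separately, and that nothing beyond the local integrability of~$f$ is needed. Indeed,~$D_i^{m_i}$ commutes with multiplication by the characteristic function of a cylinder parallel to the~$i$-th axis. If the base of the cylinder is a null set, this multiplication annihilates~$f$, and hence~$\mu_i$.

The passage to cylinders comes from~\cite{SW}. There, one derivative is moved to a test function and~$D_i^{m_i-1}f$ is estimated by the embedding theorem; we move all~$m_i$ derivatives and pass to the limit directly. The underlying principle is familiar from slicing. For~$m=1$, Lemma~\ref{Cylinder} below follows from the theory of one-dimensional sections of~$\BV$-functions (see~\cite{AFP}, Section~3.11). Arroyo-Rabasa~\cite{A} used sections and projections to get the bound~$n-1$ for a class of homogeneous elliptic operators of arbitrary order. We do not use any of these results.

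Section~\ref{s2} contains the complete proof of Theorem~\ref{Main}. To pass from functions to distributions we need one more lemma, whose proof occupies Section~\ref{s3}. A few examples are collected in Section~\ref{s4}.

\section{Proof of Theorems~\ref{Main} and~\ref{Strong}}\label{s2}

\begin{Le}\label{Cylinder}
Let~$f$ be locally integrable on~$\R^n$\textup, and let~$\nu = D_i^m f$ be a measure. Then~$|\nu|\big(\pi_i^{-1}(A)\big) = 0$ for every compact set~$A \subset \R^{n-1}$ of Lebesgue measure zero.
\end{Le}
\begin{proof}
Put~$Z = \pi_i^{-1}(A)$. Choose smooth functions~$g_k\colon \R^{n-1} \to [0,1]$ that equal~$1$ on~$A$ and vanish outside the~$\frac1k$-neighborhood of~$A$. Since~$A$ is closed,~$g_k\circ\pi_i \to \chi_Z$ at every point. The function~$g_k\circ\pi_i$ does not depend on~$x_i$, so for every~$\Phi \in C_0^{\infty}(\R^n)$ the definition of~$\nu$ gives
\begin{equation*}
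\int\limits_{\R^n} (g_k\circ\pi_i)\,\Phi\,d\nu = (-1)^m\int\limits_{\R^n} (g_k\circ\pi_i)\,(D_i^m\Phi)\, f\,dx.
\end{equation*}
By dominated convergence on both sides,
\begin{equation*}
\int\limits_{Z} \Phi\,d\nu = (-1)^m\int\limits_{Z} (D_i^m\Phi)\, f\,dx = 0,
\end{equation*}
because~$Z$ has Lebesgue measure zero in~$\R^n$. As~$\Phi$ is arbitrary, the restriction of~$\nu$ to~$Z$ is the zero measure.
\end{proof}

\paragraph{Proof of Theorem~\ref{Main}.}
Let~$F$ be a Borel set such that~$\pi_i(F)$ has Lebesgue measure zero. For every compact~$C \subset F$, Lemma~\ref{Cylinder} with~$A = \pi_i(C)$ gives~$|\mu_i|(C) = 0$. By inner regularity,~$|\mu_i|(F) = 0$. Projections do not increase diameters, so if~$\mathcal{H}^{n-1}(F) = 0$, then all the sets~$\pi_i(F)$ are Lebesgue null and~$|\mu|(F) = 0$. In particular, this is so whenever~$\dim F < n-1$. \qed

\medskip
We have in fact obtained all the assertions of Theorem~\ref{Strong} for locally integrable~$f$. The next lemma, which is a standard fact, shows that there are no other cases.

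\begin{Le}\label{Integrability}
Let~$f$ be a distribution on~$\R^n$ such that~$\mu_i = D_i^{m_i} f$\textup,~$m_i \geq 1$\textup, is a measure for each~$i = 1,\ldots,n$. Then~$f$ is a locally integrable function.
\end{Le}

\paragraph{Proof of Theorem~\ref{Strong}.}
By Lemma~\ref{Integrability}, the proof of Theorem~\ref{Main} applies to~$f$. \qed

\section{Proof of Lemma~\ref{Integrability}}\label{s3}
We show that suitable mollifications of~$f$ converge locally in~$L^1$. The device of differentiating a product kernel with respect to its scale is borrowed from Il'in's integral representations (see~\cite{BIN}, Chapter~II). For a function~$G$ on~$\R^n$, we write~$G_t(x) = t^{-n}G(x/t)$.

Let~$M = \max_i m_i$. The moments are linearly independent functionals on~$C_0^{\infty}(-1,1)$, so this space contains a function~$\rho$ with~$\int\rho = 1$ and~$\int u^k\rho(u)\,du = 0$ for~$1 \leq k < M$. Then
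\begin{equation*}
\int\limits_{\R} u^k\big(u\rho(u)\big)'\,du = -k\int\limits_{\R} u^k\rho(u)\,du = 0,\qquad 0 \leq k < M.
\end{equation*}
Consequently, the~$m_i$-fold primitive
\begin{equation*}
\sigma_i(s) = \int\limits_{-\infty}^s \frac{(s-u)^{m_i-1}}{(m_i-1)!}\big(u\rho(u)\big)'\,du
\end{equation*}
vanishes for~$|s| \geq 1$. Put~$R(x) = \prod_j \rho(x_j)$ and~$K^i(x) = \sigma_i(x_i)\prod_{j \ne i}\rho(x_j)$. These functions are smooth, supported in~$Q = [-1,1]^n$, and satisfy~$D_i(x_iR) = D_i^{m_i}K^i$. By the chain rule,
\begin{equation*}
\frac{\partial R_t}{\partial t} = -\frac1t\sum_{i=1}^n \big(D_i(x_iR)\big)_t = -\sum_{i=1}^n t^{m_i-1}D_i^{m_i}\big(K^i_t\big).
\end{equation*}
We integrate this identity over~$t \in [a,b]$, where~$0 < a < b \leq 1$, and convolve with~$f$:
\begin{equation*}
f*R_a - f*R_b = \sum_{i=1}^n \mu_i * \int\limits_a^b t^{m_i-1}K^i_t\,dt.
\end{equation*}
Here~$t^{m_i-1} \leq 1$, and~$K^i_t$ is supported in~$Q$ and has the same~$L^1$-norm as~$K^i$. Hence, for every ball~$B$,
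\begin{equation*}
\|f*R_a - f*R_b\|_{L^1(B)} \leq (b-a)\sum_{i=1}^n \|K^i\|_{L^1}\,|\mu_i|(B+Q).
\end{equation*}
Thus the smooth functions~$f*R_t$ converge in~$L^1(B)$ as~$t \to 0$. Since~$\int R = 1$, they also converge to~$f$ as distributions. So~$f$ is integrable on every ball. \qed

\section{Examples and remarks}\label{s4}
The number~$n-1$ cannot be improved. Let~$h(s) = s^{m_1-1}/(m_1-1)!$ for~$s > 0$ and~$h(s) = 0$ otherwise. If~$f(x) = h(x_1)$, then~$\mu_1$ is the surface measure on the hyperplane~$\{x_1 = 0\}$ and the other~$\mu_i$ vanish. A compactly supported example is given in~\cite{SW}.

For a locally integrable~$f$, the proof shows that~$\dim D_i^m f \geq n-1$ as soon as this single derivative is a measure. For a distribution, none of the~$n$ hypotheses may be omitted. Indeed, let~$f = h(x_1)\delta_0(x_2)$. Then~$D_jf = 0$ for~$j \geq 3$, while~$D_1^{m_1}f$ is the surface measure on~$\{x_1 = x_2 = 0\}$, which has dimension~$n-2$.

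Finally, Lemma~\ref{Cylinder} depends on the fact that each component of~$\mu$ is a derivative in one direction only. The argument therefore does not extend as it stands to the general Fourier constraints of~\cite{RW}; we refer to~\cite{ADHR,S} for results in that direction.

\end{document}
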